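\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\mfH}{\mathfrak H}
\newcommand{\bw}{\mathbf w}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}

\title{Bounded Global Solutions of the Cliffordian $\Phi^4$-Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandra, Hairer and Peev solved the $\Phi^4_3$-equation with $q$-Gaussian white noise, $|q|<1$, for short times in a Banach algebra of bounded operators. For the Clifford noise, $q=-1$, they obtained solutions only in an extended algebra, with a lifetime depending on the seminorm.
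We show that at this endpoint the renormalised solutions converge in the operator norm of the Clifford $C^*$-algebra itself. For adapted self-adjoint data and every positive coupling they are global and come down from infinity, on the torus and on the whole space.

The result holds for all defocusing polynomial nonlinearities in the full subcritical regime, and for the critical $\Phi^6_3$-equation at weak coupling. We also show that $\Phi^6_3$ can blow up at strong coupling, and that coming down from infinity fails for $\Phi^4_4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic quantisation describes a Euclidean field through a parabolic equation driven by white noise. For a noncommutative field the noise is an operator-valued distribution, and one first has to find an algebra in which the equation can be solved. Chandra, Hairer and Peev \cite{CHP25} studied this question for the $q$-Gaussian noises $\xi_q$, which interpolate between Clifford fermions ($q=-1$), free probability ($q=0$) and bosons ($q=1$). For $|q|<1$ they proved \cite[Theorem~1.3]{CHP25} that the renormalised solutions of
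\[
(\partial_t-\Delta+m^2)\phi=-\phi^3+\xi_q
\]
on $\T^3$ converge, for short times, in a Banach algebra of bounded operators. The case $q=1$ goes back to \cite{Hai14}.

At $q=-1$ the ultracontractive estimate of \cite{Boz99} fails, and a general element of a higher Wiener chaos is unbounded. The Clifford equation is therefore solved in \cite[Section~9.3]{CHP25} in the extended CAR algebra of \cite{CHP23}, one seminorm at a time. The lifetime depends on the seminorm, so the construction does not produce operators on Fock space. That section ends by raising the possibility that, for odd self-adjoint data, energy estimates could give a solution consisting of unbounded operators in the $L^2$-space of the original algebra.

We prove that for adapted data the solution consists of bounded operators. No extension of the algebra is needed, the counterterm is given by a single real constant, and the data need not be odd. The method covers the whole subcritical range and part of the supercritical one.

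\subsection{The Clifford Noise}

Let $\Lambda$ be $\R^d$ or $\T^d=\R^d/\mathbb Z^d$, and let $\mfH=\mfH_{\rm in}\oplus L^2(\R\times\Lambda;\R)$. Here $\mfH_{\rm in}$ is any separable real Hilbert space, which carries additional randomness for the initial condition. Let $\CA$ be the $C^*$-algebra generated by self-adjoint elements $\xi(f)$, linear in $f\in\mfH$, with
\[
\xi(f)\xi(h)+\xi(h)\xi(f)=2(f,h)\mathbf 1 .
\]
The restriction of $\xi$ to $L^2(\R\times\Lambda)$ is the $q=-1$ white noise. We write $\omega$ for the trace of $\CA$ and $\Theta$ for the automorphism with $\Theta\xi(f)=-\xi(f)$, called $\Delta_{-1}$ in \cite{CHP25}. An element $a$ is odd if $\Theta a=-a$.

Fix $L\ge0$, and let $\CA_t$ be the $C^*$-algebra generated by $\xi(\mfH_t)$, where
\[
\mfH_t=\mfH_{\rm in}\oplus\{f:\ \hat f(u,k)=0\text{ whenever }u>t\text{ and }|k|\ge L\}
\]
and $\hat f$ is the spatial Fourier transform. Initial data will take values in $\CA_0$. For $L=0$ this is the usual adaptedness. For $L>0$ the data may also depend on the future of the low modes, and the union over $L$ of the algebras $\CA_0$ is norm dense in $\CA$.

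Write $P_t=e^{t(\Delta-1)}$ and $\jk=(1+|k|^2)^{1/2}$. For a Banach space $E$, let $\CC(E)$ be the space of bounded uniformly continuous maps $\Lambda\to E$, with norm $\|\cdot\|_\infty$. For $\alpha\ge0$, the H\"older--Besov space $\CC^{-\alpha}(E)$ is its completion for
\[
\|a\|_{-\alpha}=\sup_{0<t\le1}t^{\alpha/2}\|P_ta\|_\infty .
\]
The algebra $\CA$ always carries its operator norm.

To vary the roughness of the noise, we fix $\beta>0$ and a real even multiplier $\chi$ with $|\chi(k)|\lesssim\jk^{1+\beta-d/2}$. White noise in $d=3$ corresponds to $\chi=1$ and $\beta=1/2$. Let $X$ be the stationary solution of
\[
(\partial_t-\Delta+1)X=\chi(-\ii\nabla)\xi .
\]
Let $\rho$ be real, smooth and compactly supported in $[0,\infty)\times\R^d$, with integral one. For $\eps\in(0,1]$ put $\rho_\eps(t,x)=\eps^{-d-2}\rho(t/\eps^2,x/\eps)$, $\xi_\eps=\rho_\eps*\xi$ and $X_\eps=\rho_\eps*X$. By the Clifford relation,
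\[
X_\eps(t,x)^2=C_\eps\mathbf 1
\]
for a constant $C_\eps\ge0$. For white noise in $d=3$ one has $C_\eps\lesssim\eps^{-1}$.

\subsection{Main Results}

\subsubsection{The Cliffordian $\Phi^4_3$-Equation}

\begin{theorem}[Cliffordian $\Phi^4_3$]\label{thm:main}
Let $d=3$, $\chi=1$, $\lambda>0$, $m^2\in\R$ and $\alpha\in(\frac12,\frac23)$. For every self-adjoint $\phi_0\in\CC^{-\alpha}(\CA_0)$, the solutions of
\begin{equation}\label{eq:main}
(\partial_t-\Delta+m^2)\phi_\eps=-\lambda\bigl(\phi_\eps^3-C_\eps(2+\Theta)\phi_\eps\bigr)+\xi_\eps,\qquad \phi_\eps(0)=\phi_0,
\end{equation}
exist for all times. There is $\phi\in C([0,\infty);\CC^{-\alpha}(\CA))$ such that, for every $T<\infty$ and all small $\eps$,
\[
\sup_{t\le T}\|\phi_\eps(t)-\phi(t)\|_{-\alpha}\lesssim\eps^{\alpha-1/2}.
\]
The limit is independent of $\rho$ and is locally Lipschitz in $\phi_0$ on bounded time intervals. With a constant $C$ independent of $\phi_0$,
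\[
\|\phi(t)-X(t)\|_\infty\le C(1+t^{-1/2}),\qquad t>0 .
\]
If $\phi_0$ is not self-adjoint, the convergence holds on some interval $[0,T]$ with $T>0$.
\end{theorem}

The counterterm in \eqref{eq:main} is that of \cite[Theorem~1.3]{CHP25} evaluated at $q=-1$. Its logarithmic part vanishes there, as observed in \cite[Section~9.3]{CHP25}.

\subsubsection{General Results}

Adjoin to $\CA$ one more Clifford generator $e$, so that $e=e^*$, $e^2=\mathbf 1$ and $ea=\Theta(a)e$ for $a\in\CA$. We define the Wick powers of $\phi\in\CA$ by
\begin{equation}\label{eq:wick}
H_l(\phi;C)=\tfrac12\bigl(\phi+\ii\sqrt C e\bigr)^l+\tfrac12\bigl(\phi-\ii\sqrt C e\bigr)^l\in\CA .
\end{equation}
For example, $H_3(\phi;C)=\phi^3-C(2+\Theta)\phi$. If $\phi$ is odd, then $(\phi\pm\ii\sqrt Ce)^2=\phi^2-C$, so that
\begin{equation}\label{eq:oddwick}
H_{2l+1}(\phi;C)=(\phi^2-C)^l\phi .
\end{equation}
These are the $q$-Hermite polynomials at $q=-1$. Given a complex polynomial $F(x)=\sum_{l\le p}b_lx^l$ of degree $p\ge1$, consider
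\begin{equation}\label{eq:general}
(\partial_t-\Delta+1)\phi_\eps=-\sum_{l\le p}b_lH_l(\phi_\eps;C_\eps)+\chi(-\ii\nabla)\xi_\eps,\qquad\phi_\eps(0)=X_\eps(0)+v_0,
\end{equation}
and write $v_\eps=\phi_\eps-X_\eps$. The equation is subcritical in the sense of \cite{Hai14} when $\beta(p-1)<2$.

\begin{theorem}\label{thm:general}
Let $n=\lceil p/2\rceil$ and $\alpha\ge0$, and assume that
\begin{equation}\label{eq:range}
\beta<1,\qquad n\beta<2,\qquad p\alpha<2,\qquad (p-n)\alpha+n\beta<2 .
\end{equation}
Let $v_0\in\CC^{-\alpha}(\CA_0)$.
\begin{enumerate}
\item[(i)] There are $T_*\in(0,\infty]$, $\kappa>0$ and a process $v$, with $t\mapsto v(t)-P_tv_0$ in $C([0,T_*);\CC(\CA))$, such that for every $T<T_*$ and all small $\eps$ the solution $v_\eps$ exists on $[0,T]$ and
\[
\sup_{0<t\le T}\|v_\eps(t)-v(t)\|_\infty\lesssim\eps^\kappa .
\]
Both $T_*$ and $v$ are independent of $\rho$. If $T_*<\infty$, then $\|v(t)\|_\infty\to\infty$ as $t\uparrow T_*$.
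\item[(ii)] Suppose that $v_0$ is self-adjoint, $F$ is real, $p\ge3$ is odd, $b_p>0$ and $\beta(p-1)<2$. Then $T_*=\infty$ and, uniformly in $v_0$,
\[
\|v(t)\|_\infty\le C\bigl(1+t^{-1/(p-1)}\bigr).
\]
\item[(iii)] Suppose that $v_0$ is self-adjoint, $F(x)=\lambda x^p$ with $p\ge3$ odd, and $\beta(p-1)\le2$. There are $\lambda_0,c,C>0$, independent of $v_0$, such that for $0<\lambda\le\lambda_0$ one has $T_*=\infty$ and
\[
\|v(t)\|_\infty\le C(\lambda t)^{-1/(p-1)}e^{-ct}.
\]
\end{enumerate}
In (ii) and (iii) the $v_\eps$ are also global and satisfy the same bounds, uniformly in $\eps$.
\end{theorem}

For odd $p\ge3$, subcriticality implies the first two conditions in \eqref{eq:range}, so (ii) covers the full subcritical regime. For odd $p\ge5$, part (i) reaches into the supercritical regime. In particular, (i) and (iii) apply to $\Phi^6_3$, for which $p=5$ and $\beta=1/2$. In the setting of (iii), $v=0$ is a solution. Thus the Gaussian field $X$ is stationary for the nonlinear dynamics, and at weak coupling it attracts all the solutions considered there.

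The next theorem shows that the main restrictions are needed.

\begin{theorem}\label{thm:sharp}
Let $\chi(k)=\jk^{1+\beta-d/2}$ and $F(x)=\lambda x^p$ with $\lambda>0$.
\begin{enumerate}
\item[(a)] Let $p=3$ and $\beta\ge1$, which includes $\Phi^4_4$. Regularise the noise by the cut-off $\jk\le1/\eps$, again with $C_\eps=X_\eps^2$. If $v_0=u_0\xi(f)$ with $u_0\in\R$ and $f\in\mfH_{\rm in}$ a unit vector, then
\[
\liminf_{\eps\to0}\|v_\eps(t)\|_\infty\ge|u_0|e^{-t}\qquad\text{for all }t>0 .
\]
Hence no bound is uniform in both $\eps$ and $v_0$.
\item[(b)] Let $p\in\{5,9,13,\dots\}$ and $n\beta<2$. Suppose that $\beta(p-1)>2$, or that $\beta(p-1)=2$ and $\lambda$ is large enough. Then $T_*<\infty$ for some odd self-adjoint $v_0\in\CC(\CA_0)$.
\item[(c)] Let $p=3$, $\beta<1$, $\Lambda=\T^d$ and $B,T>0$. For all small $\eps$ there is a self-adjoint unitary $U_\eps\in\CA$ such that the solution with $v_0=U_\eps$ satisfies $\|v_\eps(t)\|_\infty>B$ for some $t\le T$.
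\end{enumerate}
\end{theorem}

\begin{remark}
By (c), operator norm bounds require some restriction on how the data anticipate the noise. The elements $U_\eps$ are even. For odd self-adjoint data with arbitrary anticipation, Proposition~\ref{prop:energy} gives a uniform $L^2$ bound of the kind suggested in \cite{CHP25}. We do not prove convergence for that larger class of data.
\end{remark}

\subsection{Past Work and Related Literature}

The closest work is \cite{CHP25}, described above. Clifford stochastic integration goes back to Barnett, Streater and Wilde \cite{BSW82}. Jekel, Kemp and Nikitopoulos \cite{JKN26} recently solved stochastic ordinary differential equations driven by $q$-Brownian motion, including $q=-1$, in $L^r$ with $r<\infty$. For Grassmann fields, stochastic quantisation with an ultraviolet cut-off was developed in \cite{ABDG22}. Singular fermionic equations were treated by localisation in \cite{CHP23} and by noncommutative $L^r$-spaces in \cite{DFGG23}.

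Several ideas below come from the commutative theory. The shift by $X$ is that of Da Prato and Debussche \cite{DPD03}. The comparison of a solution with its finite-order expansion by halving time intervals is due to Davie \cite{Dav08}; see also \cite{Bai15}. The use of adaptedness in such an argument is in the spirit of L\^e's stochastic sewing \cite{Le20}. Coming down from infinity for the bosonic equation was proved in \cite{MW17,MoW20,CMW23}, and our derivation of it follows the principle of Chevyrev and Gubinelli \cite{CG25} that large solutions see a small noise.

The examples in Theorem~\ref{thm:sharp}(a,b) solve a mean-field equation of the type arising in the large-$N$ limit of $O(N)$ models \cite{SSZZ22}. Part (a) uses the linearisation familiar from spherical models \cite{CD95}. Part (b) is a dynamical counterpart of the instability found by Bardeen, Moshe and Bander \cite{BMB84}. Our proofs use only standard facts about $C^*$-algebras and semilinear parabolic equations.

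\subsection{Outline of the Paper}

Section~\ref{sec:wick} rewrites the nonlinearity so that each monomial contains at most one factor $X$, the others having become twisted derivations. Section~\ref{sec:order} bounds each fixed order of perturbation theory in operator norm, for adapted data. We make no attempt to control the growth of these bounds with the order. Instead, Section~\ref{sec:local} restarts a single truncated expansion on all time scales, which gives the local theory. Section~\ref{sec:global} combines this with a maximum principle for self-adjoint operators. Section~\ref{sec:examples} contains the examples of Theorem~\ref{thm:sharp}.

\subsection{Notations and Conventions}

We extend $\xi$ linearly and $(\cdot,\cdot)$ bilinearly to the complexification of $\mfH$. The Clifford relation persists, and $\|\xi(f)\|\le\sqrt2\|f\|$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. The symbol $dk$ denotes counting measure on $2\pi\mathbb Z^d$ if $\Lambda=\T^d$, and $(2\pi)^{-d}$ times Lebesgue measure if $\Lambda=\R^d$. All constants may depend on $d,\beta,p,L$, and those in the theorems above also on $F,\chi,\rho$.

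Sections~\ref{sec:wick}--\ref{sec:global} assume \eqref{eq:range}, and we set
\[
\delta=1-n\beta/2>0,\qquad N=\lceil2/\delta\rceil .
\]
We use the Schwarz lemma in the following form. Suppose a Banach space valued function $G$ is holomorphic and bounded by $B$ on $|\zeta|\le\varrho$, with $\varrho\ge1$. Then $\|G(1)-G(0)\|\le2B/\varrho$. If $G(\zeta)=O(\zeta^l)$ at zero, then $\|G(1)\|\le B\varrho^{-l}$.

\section{Wick Powers and the Remainder Equation}\label{sec:wick}

\subsection{Wick Powers}

For $h$ in the complexification of $\mfH$, put $D_ha=\xi(h)a-\Theta(a)\xi(h)$. Then
\begin{equation}\label{eq:leibniz}
D_h(ab)=(D_ha)b+\Theta(a)D_hb,\qquad D_h\xi(f)=2(h,f)\mathbf 1 .
\end{equation}
In particular, $D_h$ vanishes on $\CA_s$ if $h$ is orthogonal to $\mfH_s$.

A \emph{word} is a tuple $\bw=(i_0,\dots,i_j)$ of nonnegative integers with $j\ge0$ and $i_1,\dots,i_{j-1}\ge1$. We write $i=i_0+\dots+i_j$ and $|\bw|=i+j$. Since $|\bw|\ge2j-1$, a word with $|\bw|\le p$ has $j\le n$. For $X=\xi(h)$ and $v\in\CA$ define
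\[
\CN_\bw(X,v)=\begin{cases}v^{i_0},&j=0,\\ v^{i_0}\,D_h(v^{i_1})\cdots D_h(v^{i_{j-1}})\,X\,v^{i_j},&j\ge1.\end{cases}
\]

\begin{lemma}\label{lem:wick}
If $h\in\mfH$, $X=\xi(h)$ and $C=\|h\|^2$, then $H_l(X+v;C)=\sum_{|\bw|=l}\CN_\bw(X,v)$.
\end{lemma}

\begin{proof}
Let $Z=X\pm\ii\sqrt Ce$. Then $Z^2=0$, and $Za=D_ha+\Theta(a)Z$ for $a\in\CA$. Hence $ZaZ=(D_ha)Z$. Expand $(v+Z)^l$ into monomials $v^{i_0}Zv^{i_1}\cdots Zv^{i_j}$. Those with two adjacent factors $Z$ vanish. In the others, the last identity turns every $Z$ but the last into a derivation. Averaging over the sign replaces the last $Z$ by $X$.
\end{proof}

For the cube this reads
\begin{equation}\label{eq:cube}
H_3(X+v;C)=v^3+v^2X+vXv+Xv^2+\bigl(XvX-C\Theta v\bigr).
\end{equation}

\subsection{Kernels}

A \emph{kernel} is a complex measurable function $K(r,k)$ that vanishes for $r<0$. Complex kernels are allowed so that differences of solutions can be estimated by holomorphy.

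\begin{definition}
For a kernel $K$ let
\[
\mu_K(k)^2=\int_0^\infty(1+r\jk^2)^{2N+2}|K(r,k)|^2\,dr,\qquad
\|K\|_\beta^2=\sup_{0<\tau\le1}\tau^\beta\int\frac{\mu_K(k)^2}{1+\tau\jk^2}\,dk .
\]
We call $K$ \emph{regular} if $\int\mu_K^2\,dk<\infty$. In that case we set
\[
K_{t,x}(u,y)=\int K(t-u,k)e^{\ii k\cdot(x-y)}\,dk,\qquad X^K(t,x)=\xi(K_{t,x}).
\]
\end{definition}

When $\beta$ is replaced by another exponent, $N$ changes accordingly. For regular $K$, the field $X^K$ is bounded and uniformly continuous, and $X^K(t)\in\CC(\CA_t)$. Plancherel's identity gives, for any multiplier $\psi$,
\begin{equation}\label{eq:plancherel}
\|\psi(-\ii\nabla)X^K(t)\|_\infty^2\le2\int|\psi(k)|^2\mu_K(k)^2\,dk .
\end{equation}
In particular,
\begin{equation}\label{eq:Xnorm}
\sup_t\|X^K(t)\|_{-\beta}\lesssim\|K\|_\beta .
\end{equation}
The fields $X$ and $X_\eps$ of the introduction have the kernels
\[
K^0(r,k)=\chi(k)e^{-r\jk^2}1_{r\ge0},\qquad K^\eps(r,k)=\int\hat\rho(u,\eps k)K^0(r-\eps^2u,k)\,du .
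\]

\begin{lemma}\label{lem:moll}
For $\eps\in(0,1]$ the kernel $K^\eps$ is regular, and for $\beta'\in(\beta,1\wedge\frac2n)$,
\[
C_\eps\lesssim\eps^{-2\beta},\qquad\|K^\eps\|_\beta+\|K^\eps\|_{\beta'}\lesssim1,\qquad\|K^\eps-K^0\|_{\beta'}\lesssim\eps^{\beta'-\beta}.
\]
The same holds for the sharp cut-off $K^01_{\jk\le1/\eps}$.
\end{lemma}

\begin{proof}
For any value of $N$ we have $\mu_{K^0}^2\lesssim\jk^{2\beta-d}$. Minkowski's inequality and the rapid decay of $\hat\rho$ give $\mu_{K^\eps}\lesssim(1+\eps\jk)^{-2}\mu_{K^0}$. Suppose $\eps\jk\le1$. Then $|K^\eps-K^0|\lesssim|\chi|$ on an initial interval in $r$ of length $O(\eps^2)$, and $|K^\eps-K^0|\lesssim\eps\jk|K^0|$ after it. Thus, for all $k$,
\[
\mu_{K^\eps-K^0}\lesssim(1\wedge\eps\jk)\mu_{K^0}\le(\eps\jk)^{\beta'-\beta}\mu_{K^0}.
\]
These bounds are immediate for the sharp cut-off. The claims follow from
$\int\jk^{2\gamma-d}(1+\tau\jk^2)^{-1}dk\lesssim\tau^{-\gamma}$, valid for $\gamma\in(0,1)$ and $\tau\le1$.
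\end{proof}

\subsection{The Remainder Equation}

For a regular kernel $K$, complex coefficients $c_\bw$ and $a\in\CC(\CA_s)$, consider
\begin{equation}\label{eq:rem}
v(t)=P_{t-s}a+\sum_{|\bw|\le p}c_\bw\int_s^tP_{t-r}\,\CN_\bw\bigl(X^K(r),v(r)\bigr)\,dr .
\end{equation}
By Lemma~\ref{lem:wick}, $v_\eps$ solves this equation with $K=K^\eps$ and $c_\bw=-b_{|\bw|}$.

The nonlinearity is a polynomial map on $\CC(\CA)$ whose coefficients are bounded uniformly in time. Picard iteration therefore gives a unique solution $v(t)=\Phi^K_{s,t}(a)\in\CC(\CA_t)$, which can be continued as long as it stays bounded. It has the flow property and is holomorphic along complex lines in $(a,K,c)$. At this stage all bounds depend on $\int\mu_K^2\,dk$.

Replace $c$ by $\zeta c$, and let $v^{[m]}_{s,t}(a)$ be the coefficient of $\zeta^m$ in the solution. It is a polynomial map $\CC(\CA_s)\to\CC(\CA_t)$, and $v^{[0]}_{s,t}(a)=P_{t-s}a$. We will measure it by the effective coupling
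\begin{equation}\label{eq:g}
g(T,R,A)=\sum_{|\bw|\le p}|c_\bw|\,R^{i-1}A^jT^{1-j\beta/2}.
\end{equation}
For $\theta\ge1$ it satisfies
\begin{equation}\label{eq:gscale}
g(T/\theta,R,A)\le\theta^{-\delta}g(T,R,A),\qquad g(T,\theta R,\theta A)\le\theta^pg(T,R,A).
\end{equation}

\section{Estimates at Fixed Order}\label{sec:order}

This section proves the following bound. Its constant is independent of $c$ and $K$.

\begin{proposition}\label{prop:order}
Let $K$ be regular with $\|K\|_\beta\le A$, and let $a\in\CC(\CA_s)$ with $\|a\|_\infty\le R$. For $1\le m\le N$ and $0\le t-s\le1$,
\[
\|v^{[m]}_{s,t}(a)\|_\infty\lesssim R\,g(t-s,R,A)^m .
\]
\end{proposition}

By time translation and homogeneity we take $s=0$ and $A=1$, and we write $X=X^K$. We use the submultiplicative norms
\[
|f|_r=\|f\|_\infty+\sqrt r\sum_{l=1}^d\|\partial_lf\|_\infty,\qquad 0<r\le1 .
\]
Note that $|P_ra|_r\lesssim\|a\|_\infty$.

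\subsection{Splitting the Noise}

For $z=(r,x)$ write $K_z=K_z^-+K_z^+$, where $K_z^-$ is the orthogonal projection onto the complexification of $\mfH_0$. Put $Y(z)=\xi(K_z^-)\in\CA_0$.

\begin{lemma}\label{lem:noise}
Let $\ell\in(0,1]$ and $0<r'<r\le1$.
\begin{enumerate}
\item[(a)] At every time, $X=X_{(\ell)}+\nabla\cdot V_\ell$ with $\|X_{(\ell)}\|_\infty\lesssim\ell^{-\beta}$ and $\|V_\ell\|_\infty\lesssim\ell^{1-\beta}$.
\item[(b)] $|Y(r)|_r\lesssim r^{-\beta/2}$.
\item[(c)] $(K^+_{r,x},K_{r',x'})=\int e^{\ii k\cdot(x-x')}\Gamma(r,r',k)\,dk$, where
\[
\int\bigl(1+(r-r')\jk^2\bigr)^N|\Gamma(r,r',k)|\,dk\le(r-r')^{-\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $X_{(\ell)}=(1-\ell^2\Delta)^{-1}X$ and $V_\ell=-\ell^2\nabla X_{(\ell)}$. Apply \eqref{eq:plancherel} and the definition of $\|K\|_\beta$ with $\tau=\ell^2$.

The vector $K^-_{r,x}$ involves only the values $K(u,k)$ with $u\ge r$ or $|k|<L$. Hence
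\[
|Y(r)|_r^2\lesssim\int(1+r|k|^2)\Bigl(1_{|k|<L}+(1+r\jk^2)^{-2N-2}\Bigr)\mu_K^2\,dk\lesssim\int\frac{\mu_K^2\,dk}{1+r\jk^2}\le r^{-\beta},
\]
which is (b). For (c), Plancherel's identity gives
\[
\Gamma(r,r',k)=1_{|k|\ge L}\int_0^{r'}K(r-u,k)K(r'-u,-k)\,du .
\]
By Cauchy--Schwarz in $u$, its modulus is at most $(1+(r-r')\jk^2)^{-N-1}\mu_K(k)\mu_K(-k)$. Now apply Cauchy--Schwarz in $k$.
\end{proof}

\subsection{Modulated Heat Kernels}

Let $p_\tau$ be the kernel of $P_\tau$ on $\R^d$. For $\eta\in\R^d$, let $P^\eta_\tau$ be convolution with $e^{\ii\eta\cdot x}p_\tau(x)$. It is a contraction for $\|\cdot\|_\infty$, it commutes with derivatives, and
\begin{equation}\label{eq:heat}
\|\nabla^lP^\eta_\tau f\|_\infty\lesssim\tau^{-l/2}(1+\tau|\eta|^2)\|f\|_\infty,\qquad l=0,1,2 .
\end{equation}

\begin{lemma}\label{lem:schauder}
Let $0<r<t\le1$ and $\tau=t-r$. For $\CA$-valued $C^1$ functions $f,h$,
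\begin{align}
|P^\eta_\tau f|_t&\lesssim(1+\tau|\eta|^2)\,|f|_r,\label{eq:s1}\\
|P^\eta_\tau(fX(r)h)|_t&\lesssim(1+\tau|\eta|^2)\,r^{-\beta/2}(t/\tau)^{(1+\beta)/2}\,|f|_r|h|_r .\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:s1}, put the derivative on $f$ if $r\ge t/2$, and use \eqref{eq:heat} otherwise. For \eqref{eq:s2}, take $\ell=(r\tau/t)^{1/2}\le\sqrt r\wedge\sqrt\tau$ in Lemma~\ref{lem:noise}(a). Then $fXh=G_0+\nabla\cdot G_1$, where
\[
G_0=fX_{(\ell)}h-\nabla f\cdot V_\ell\,h-fV_\ell\cdot\nabla h,\qquad G_1=fV_\ell h .
\]
We have $\|G_0\|_\infty+\tau^{-1/2}\|G_1\|_\infty\lesssim\ell^{-\beta}|f|_r|h|_r$. By \eqref{eq:heat}, the left side of \eqref{eq:s2} is at most a constant times $(1+\tau|\eta|^2)(t/\tau)^{1/2}\ell^{-\beta}|f|_r|h|_r$.
\end{proof}

\subsection{Estimates on Trees}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Iterating \eqref{eq:rem} writes $v^{[m]}_{0,t}(a)(x)$ as a finite sum over planar rooted trees with $m$ inner vertices. An inner vertex $\nu$ carries a word $\bw_\nu$, with parameters $i_\nu,j_\nu$, and an integration variable $z_\nu=(r_\nu,x_\nu)$. It has $i_\nu$ children, which fill the slots of $v$ in $\CN_{\bw_\nu}$. A child that is a leaf contributes $b(z_\nu)=(P_{r_\nu}a)(x_\nu)$. The number of leaves is $1+\sum_\nu(i_\nu-1)$.

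Let $(\bar r_\nu,\bar x_\nu)$ be the variable of the parent of $\nu$, or $(t,x)$ if $\nu$ is the root, and let $\tau_\nu=\bar r_\nu-r_\nu$. The edge above $\nu$ carries $p_{\tau_\nu}(\bar x_\nu-x_\nu)$, and $0<r_\nu<\bar r_\nu$. After taking out the factor $\prod_\nu c_{\bw_\nu}$, and by homogeneity in $a$, it suffices to bound each tree by
\begin{equation}\label{eq:goal}
C\,t^{\sum_\nu(1-j_\nu\beta/2)}\qquad\text{when }\|a\|_\infty\le1 .
\end{equation}

\emph{Step 1: expanding the derivations.}
Split each derivation at a vertex $\nu$ as
\[
D_{K_{z_\nu}}f=Y(z_\nu)f-\Theta(f)Y(z_\nu)+D_{K^+_{z_\nu}}f .
\]
Working from the leaves to the root, expand the last term by \eqref{eq:leibniz}. It annihilates all factors $b$, $\Theta b$ and $Y$, because they belong to $\CA_0$. This is where adaptedness is used. Its only other effect is to replace one factor $X(z_{\nu'})$, with $\nu'$ a strict descendant of $\nu$, by the scalar $2(K^+_{z_\nu},K_{z_{\nu'}})$, and to apply $\Theta$ to the factors of $f$ to its left. We then call $(\nu,\nu')$ a \emph{contraction}. The automorphism $\Theta$ only changes signs and interchanges $b$ and $\Theta b$.

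We obtain a bounded number of terms, each with the following properties.
\begin{itemize}
\item The operator factors belonging to any subtree are consecutive.
\item If $j_\nu\ge1$, each of the $j_\nu-1$ derivations at $\nu$ has become either one factor $Y(z_\nu)$ or the upper end of one contraction.
\item If $j_\nu\ge1$, the single factor $X(z_\nu)$ is either still present or is the lower end of exactly one contraction.
\end{itemize}
Fix such a term.

\emph{Step 2: the spatial integrals.}
Represent each contraction $(\nu,\nu')$ by Lemma~\ref{lem:noise}(c), with a momentum $k_{\nu'}$. All integrals converge absolutely because $K$ is regular. Write $x_\nu-x_{\nu'}$ as the sum of the increments along the path from $\nu'$ to $\nu$. For fixed times and momenta, the edge above a vertex $\nu$ then acts as $P^{\eta_\nu}_{\tau_\nu}$, where $\eta_\nu$ is the sum of the momenta whose paths contain that edge.

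The spatial integrals are now nested. The function $G_\nu$ at a vertex $\nu$ is an ordered product of factors
\[
b(r_\nu),\qquad\Theta b(r_\nu),\qquad Y(r_\nu),\qquad P^{\eta_{\nu'}}_{\tau_{\nu'}}G_{\nu'}\quad(\nu'\text{ an inner child of }\nu),
\]
and at most one factor $X(r_\nu)$. Estimate $|P^{\eta_\nu}_{\tau_\nu}G_\nu|_{\bar r_\nu}$ recursively by Lemma~\ref{lem:schauder} and Lemma~\ref{lem:noise}(b). The resulting bound is a constant times
\[
\prod_\nu(1+\tau_\nu|\eta_\nu|^2)\ \prod_{\text{factors }Y(z_\nu)}r_\nu^{-\beta/2}\ \prod_{\text{factors }X(z_\nu)}r_\nu^{-\beta/2}(\bar r_\nu/\tau_\nu)^{(1+\beta)/2}.
\]

\emph{Step 3: the momentum integrals.}
The path of a contraction $(\nu,\nu')$ has at most $N$ edges, each of duration at most $r_\nu-r_{\nu'}$. Therefore
\[
\prod_\nu(1+\tau_\nu|\eta_\nu|^2)\lesssim\prod_{(\nu,\nu')}\bigl(1+(r_\nu-r_{\nu'})\langle k_{\nu'}\rangle^2\bigr)^N .
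\]
By Lemma~\ref{lem:noise}(c), the integral over $k_{\nu'}$ costs at most
\[
(r_\nu-r_{\nu'})^{-\beta}=r_\nu^{-\beta}\Bigl(1-\frac{r_{\nu'}}{r_\nu}\Bigr)^{-\beta}\le r_\nu^{-\beta/2}\,r_{\nu'}^{-\beta/2}\,(\bar r_{\nu'}/\tau_{\nu'})^{(1+\beta)/2}.
\]
Here we used $r_{\nu'}<\bar r_{\nu'}\le r_\nu$ and $\beta<1$. Thus the upper end of a contraction costs the same as a factor $Y$, and the lower end the same as a factor $X$.

\emph{Step 4: the time integrals.}
The term is now bounded by a constant times
\[
\int\prod_\nu1_{0<r_\nu<\bar r_\nu}\,r_\nu^{-j_\nu\beta/2}\bigl(1-r_\nu/\bar r_\nu\bigr)^{-(1+\beta)/2}\,dr_\nu .
\]
Since $\beta<1$ and $n\beta<2$, for $j\le n$ and $\gamma\ge0$ we have
\[
\int_0^{\bar r}r^{\gamma-j\beta/2}(1-r/\bar r)^{-(1+\beta)/2}\,dr\lesssim\bar r^{\,\gamma+1-j\beta/2},
\]
and the new exponent is positive. Integrating from the leaves to the root gives \eqref{eq:goal}.
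\end{proof}

\section{Local Solutions}\label{sec:local}

\subsection{From Finite Order to the Flow}

\begin{lemma}\label{lem:sewing}
There are $g_1,C>0$, depending only on $d,\beta,p,L$, with the following property. Let $T\le1$ and $g=g(T,R,A)\le g_1$. If $K$ is regular with $\|K\|_\beta\le A$, and $a\in\CC(\CA_{s_0})$ with $\|a\|_\infty\le R$, then $\Phi^K_{s_0,t}(a)$ exists for $t\in[s_0,s_0+T]$ and
\[
\|\Phi^K_{s_0,t}(a)-P_{t-s_0}a\|_\infty\le CgR .
\]
\end{lemma}

\begin{proof}
Write $\gamma(h)=g(h,R,A)$ and
\[
\Psi^\zeta_{s,t}=\sum_{m=0}^N\zeta^mv^{[m]}_{s,t},\qquad\Psi_{s,t}=\Psi^1_{s,t}.
\]
By Proposition~\ref{prop:order} and \eqref{eq:gscale}, there are $C_1,g_2>0$ such that
\begin{equation}\label{eq:psi}
\|\Psi^\zeta_{s,t}(b)-P_{t-s}b\|_\infty\le C_1|\zeta|\gamma(h)R\le R/2
\end{equation}
whenever $b\in\CC(\CA_s)$, $\|b\|_\infty\le6R$, $t-s\le h\le1$ and $|\zeta|\gamma(h)\le g_2$. We take $g_1\le g_2$ and $h\le T$. By Cauchy's estimate, $\Psi_{s,t}$ is then $2$-Lipschitz on the ball of radius $5R$ in $\CC(\CA_s)$.

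Let $s\le u\le t\le s+h$ and $\|b\|_\infty\le3R$. By the flow property of \eqref{eq:rem} for small $\zeta$, the polynomial
\[
\zeta\longmapsto\Psi^\zeta_{u,t}\bigl(\Psi^\zeta_{s,u}(b)\bigr)-\Psi^\zeta_{s,t}(b)
\]
is $O(\zeta^{N+1})$. By \eqref{eq:psi} it is bounded by $2R$ for $|\zeta|\le g_2/\gamma(h)$. The Schwarz lemma gives
\begin{equation}\label{eq:defect}
\|\Psi_{u,t}(\Psi_{s,u}(b))-\Psi_{s,t}(b)\|_\infty\le2R\bigl(\gamma(h)/g_2\bigr)^{N+1}.
\end{equation}

Now let $v(t)=\Phi^K_{s_0,t}(a)$, and let $I=[s_0,t_1]\subset[s_0,s_0+T]$ be an interval on which $v$ exists and $\|v\|_\infty\le3R$. Define
\[
E(h)=\sup\bigl\{\|v(t)-\Psi_{s,t}(v(s))\|_\infty:\ s,t\in I,\ 0\le t-s\le h\bigr\}.
\]
With $u=(s+t)/2$, write
\begin{align*}
v(t)-\Psi_{s,t}v(s)={}&\bigl[v(t)-\Psi_{u,t}v(u)\bigr]+\bigl[\Psi_{u,t}v(u)-\Psi_{u,t}\Psi_{s,u}v(s)\bigr]\\
&+\bigl[\Psi_{u,t}\Psi_{s,u}v(s)-\Psi_{s,t}v(s)\bigr].
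\end{align*}
Both $v(u)$ and $\Psi_{s,u}v(s)$ lie in the ball of radius $4R$ of $\CC(\CA_u)$. The Lipschitz bound and \eqref{eq:defect} yield
\begin{equation}\label{eq:recursion}
E(h)\le3E(h/2)+2R\bigl(\gamma(h)/g_2\bigr)^{N+1}.
\end{equation}

Because $K$ is regular, Picard iteration on an interval of length $h$ gives a solution bounded by $4R$ and holomorphic for $|\zeta|\le c_*/h$, where $c_*>0$ depends on $K,c,R$. Cauchy's estimate then gives $E(h)=O(h^{N+1})$. The constant here is not uniform in $K$, but all we need is that $3^lE(2^{-l}T)\to0$. Since $2^{-\delta(N+1)}\le1/4$, iterating \eqref{eq:recursion} and using \eqref{eq:gscale} gives
\[
E(T)\le8R(g/g_2)^{N+1}.
\]
Together with \eqref{eq:psi}, this shows that $\|v(t)-P_{t-s_0}a\|_\infty\le(C_1+8/g_2)gR$ on $I$. For $g_1$ small the right side is at most $R$, so $\|v\|_\infty\le2R$ on $I$. By continuation we may take $I=[s_0,s_0+T]$.
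\end{proof}

Let $S_t$ denote the flow of \eqref{eq:rem} when only the word $\bw=(p)$ is kept, that is, the flow of $\partial_tu=(\Delta-1)u+c_{(p)}u^p$. Let $g'$ be the sum \eqref{eq:g} with this word omitted.

\begin{proposition}\label{prop:local}
There are $g_0\in(0,1]$ and $C_0\le1/g_0$, depending only on $d,\beta,p,L$, with the following property. Let $T\le1$ and $g=g(T,R,A)\le g_0$. Let $K,\bar K$ be regular with $\|K\|_\beta,\|\bar K\|_\beta\le A$, and let $a,\bar a\in\CC(\CA_s)$ have norm at most $R$. Then the solutions exist for $t\in[s,s+T]$, and $W^K(a)=\Phi^K_{s,t}(a)-P_{t-s}a$ satisfies
\begin{align}
\|W^K(a)\|_\infty&\le C_0gR,\label{eq:l1}\\
\|W^K(a)-W^{\bar K}(\bar a)\|_\infty&\le C_0g\Bigl(\|a-\bar a\|_\infty+\frac RA\|K-\bar K\|_\beta\Bigr),\label{eq:l2}\\
\|\Phi^K_{s,t}(a)-S_{t-s}a\|_\infty&\le C_0\,g'(T,R,A)\,R .\label{eq:l3}
\end{align}
\end{proposition}

\begin{proof}
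For $g_0\le5^{-p}g_1$, Lemma~\ref{lem:sewing} applies with $(5R,5A)$ in place of $(R,A)$. This gives \eqref{eq:l1}.

Let $\theta=\|a-\bar a\|_\infty/R+\|K-\bar K\|_\beta/A\le4$. For $|\zeta|\le4/\theta$, the pair
$(a,K)+\zeta(\bar a-a,\bar K-K)$ has norms at most $5R$ and $5A$. On this disc $W$ is holomorphic and bounded by $CgR$, and the Schwarz lemma gives \eqref{eq:l2}.

For \eqref{eq:l3}, multiply all coefficients other than $c_{(p)}$ by $\zeta$. For $|\zeta|\le g/g'$ the effective coupling is at most $2g$, so again $\|W\|_\infty\le CgR$. Compare $\zeta=1$ with $\zeta=0$. Finally, decrease $g_0$ so that $C_0g_0\le1$.
\end{proof}

\subsection{Rough Data and Removal of the Cut-Off}

Let $K$ be regular and $v_0\in\CC^{-\alpha}(\CA_0)$. Since $p\alpha<2$, the function $\|P_tv_0\|_\infty^p$ is integrable at zero. Picard iteration therefore gives a unique local solution of \eqref{eq:rem} with $s=0$ and $a=v_0$, such that $w(t)=v(t)-P_tv_0$ is continuous in $\CC(\CA)$ and $w(0)=0$. It satisfies $v(t)\in\CC(\CA_t)$ for $t>0$.

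\begin{lemma}\label{lem:rough}
Fix the coefficients $c$ and let $A,B\ge1$. There are $T_0,C>0$ such that, for regular $K,\bar K$ of norm at most $A$ and $v_0,\bar v_0\in\CC^{-\alpha}(\CA_0)$ of norm at most $B$, the solutions exist on $[0,T_0]$ and satisfy there
\[
\|w(t)\|_\infty\le1,\qquad\|w(t)-\bar w(t)\|_\infty\le C\bigl(\|v_0-\bar v_0\|_{-\alpha}+\|K-\bar K\|_\beta\bigr).
\]
\end{lemma}

\begin{proof}
Let $\kappa_0=\min_{|\bw|\le p}(1-i\alpha/2-j\beta/2)$. It is positive by \eqref{eq:range}, because $i\le p-j$ and $0\le j\le n$. With $R_s=2Bs^{-\alpha/2}\ge1$, for $s\le1$ we have
\[
g(s,R_s,A)\le R_s\,g(s,R_s,A)\le Cs^{\kappa_0}.
\]
If $s$ is small and $\|w(s)\|_\infty\le1$, then $\|v(s)\|_\infty\le R_s$, and Proposition~\ref{prop:local} applies on $[s,2s]$. On that interval $w(t)=P_{t-s}w(s)+W^K(v(s))$, so
\[
\|w(t)\|_\infty\le\|w(s)\|_\infty+Cs^{\kappa_0}.
\]
Choose $T_0$ so small that these increments, for $s=2^{-l}T_0$, sum to at most $1/2$. Starting from a value of $l$ so large that $w$ exists and is bounded by $1/2$ on $[0,2^{-l}T_0]$, we obtain the first claim.

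In the same way, \eqref{eq:l2} gives for $t\in[s,2s]$
\[
\|(w-\bar w)(t)\|_\infty\le(1+Cs^{\kappa_0})\|(w-\bar w)(s)\|_\infty+Cs^{\kappa_0}\bigl(\|v_0-\bar v_0\|_{-\alpha}+\|K-\bar K\|_\beta\bigr).
\]
Iterate this over $s=2^{-l}T_0$, and use that $(w-\bar w)(s)\to0$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Choose $\beta'>\beta$ for which \eqref{eq:range} still holds, and use the preceding results with $\beta'$ in place of $\beta$. Call a sequence of pairs $(K_{(l)},v_{0,l})$ an \emph{approximation} if the $K_{(l)}$ are regular, $\|K_{(l)}-K^0\|_{\beta'}\to0$, and $v_{0,l}\to v_0$ in $\CC^{-\alpha}(\CA_0)$. Let $T_*$ be the supremum of the times $T$ such that, for every approximation, the functions $w_l$ exist on $[0,T]$ for large $l$ and converge uniformly there.

Lemma~\ref{lem:rough} gives $T_*\ge T_0>0$. Interlacing two approximations shows that the limit $w$ does not depend on the approximation. Put $v(t)=P_tv_0+w(t)$. Suppose that $T_*<\infty$ and that $\|v(t)\|_\infty$ stays bounded along a sequence $t\uparrow T_*$. Proposition~\ref{prop:local}, applied at such a time close to $T_*$, extends the convergence beyond $T_*$, which is a contradiction.

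Now fix $T<T_*$. If $T>T_0$, cut $[T_0,T]$ into finitely many intervals on which Proposition~\ref{prop:local} applies with $R=1+\sup_{[T_0,T]}\|v\|_\infty$. Compare the solution for a pair $(\bar K,\bar v_0)$ with an approximation, first by Lemma~\ref{lem:rough} and then by \eqref{eq:l2} on each interval. Passing to the limit, we find that $\bar w$ exists on $[0,T]$ and
\begin{equation}\label{eq:stability}
\sup_{t\le T}\|\bar w(t)-w(t)\|_\infty\lesssim\|\bar v_0-v_0\|_{-\alpha}+\|\bar K-K^0\|_{\beta'},
\end{equation}
whenever $\bar K$ is regular and the right side is small enough. Lemma~\ref{lem:moll} completes the proof, with $\kappa=\beta'-\beta$.
\end{proof}

\section{Global Solutions}\label{sec:global}

By \eqref{eq:wick}, $H_l(\phi;C)^*=H_l(\phi^*;C)$. For real $F$, uniqueness therefore shows that \eqref{eq:general} preserves self-adjointness. The $C^*$-structure enters the global theory through the next lemma.

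\begin{lemma}[Maximum Principle]\label{lem:max}
Let $p\ge3$ be odd, and let $u$ solve $\partial_tu=(\Delta-1)u-u^p$ with $u(0)\in\CC(\CA)$ self-adjoint and $\|u(0)\|_\infty\le R$. Then
\[
\|u(t)\|_\infty\le R\min\bigl\{e^{-t},\,(1+(p-1)tR^{p-1})^{-1/(p-1)}\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $y(t)=\|u(t)\|_\infty$. The mild formulation gives $u(t+h)=P_h(u(t)-hu(t)^p)+o(h)$ in $\CC(\CA)$. For small $h$, the function $x-hx^p$ is odd and increasing on $[-y(t),y(t)]$. By functional calculus,
\[
y(t+h)\le e^{-h}\bigl(y(t)-hy(t)^p\bigr)+o(h).
\]
The upper right derivative of $y$ is thus at most $-y-y^p$, and the claim follows by comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and (iii)]
By part (i) it suffices to prove global existence and the bounds for $v_\eps$, uniformly in $\eps$. We may assume $v_0\in\CC(\CA_0)$: for rough data, start at a time $s>0$ and let $s\to0$.

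Multiplying $v_\eps$ and $K^\eps$ by $b_p^{1/(p-1)}$ reduces us to $b_p=1$. By Lemma~\ref{lem:moll}, the new kernel has norm at most $A=Cb_p^{1/(p-1)}$, with the original value of $b_p$. Let
\[
\theta=g_0/2,\qquad T(R)=1\wedge\theta R^{1-p}.
\]
Then $g(T(R),R,A)\le\theta+g'(T(R),R,A)$. By Lemma~\ref{lem:max} there is $\vartheta>0$ such that, for every $R>0$, the map $S_{T(R)}$ sends self-adjoint elements of norm at most $R$ to elements of norm at most $(1-2\vartheta)R$. Suppose that
\begin{equation}\label{eq:small}
g'(T(R),R,A)\le\theta\wedge(\vartheta/C_0).
\end{equation}
Then \eqref{eq:l1} and \eqref{eq:l3} show that, if $\|v_\eps(s)\|_\infty\le R$, the solution exists on $[s,s+T(R)]$, is bounded by $2R$ there, and
\begin{equation}\label{eq:step}
\|v_\eps(s+T(R))\|_\infty\le(1-\vartheta)R .
\end{equation}

In case (ii), for $R\ge1$,
\[
g'(T(R),R,A)\lesssim\sum_{\bw\ne(p)}R^{\,i-p+j\beta(p-1)/2}.
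\]
All exponents are negative, since $i+j\le p$ and $\beta(p-1)<2$. So \eqref{eq:small} holds for all $R\ge R_*$, for some $R_*\ge1$. Put
\[
R_0=\|v_0\|_\infty\vee R_*,\qquad R_{l+1}=(1-\vartheta)R_l\vee R_*,\qquad t_l=\sum_{l'<l}T(R_{l'}).
\]
Then $t_l\to\infty$, and \eqref{eq:step} gives $\|v_\eps\|_\infty\le2R_l$ on $[t_l,t_{l+1}]$. If $R_l>R_*$, summing a geometric series gives $t_{l+1}\lesssim R_l^{1-p}$. Hence $\|v_\eps(t)\|_\infty\lesssim R_*+t^{-1/(p-1)}$.

In case (iii), only words with $i+j=p$ occur, and they have $i\ge p-n\ge1$. Since $T=T(R)\le1$ and $\beta/2\le1/(p-1)$,
\[
R^{i-1}T^{1-j\beta/2}\le\bigl(RT^{1/(p-1)}\bigr)^{i-1}\le1 .
\]
Every such word other than $(p)$ has $j\ge1$, so $g'\lesssim A$ when $A\le1$. For small $\lambda$, condition \eqref{eq:small} therefore holds for every $R>0$. The preceding iteration with $R_*=0$ gives $\|v_\eps(t)\|_\infty\lesssim t^{-1/(p-1)}$. Restarting it at $t=1$ gives exponential decay, because each step lasts at most one unit of time. Undoing the rescaling proves (iii).
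\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation \eqref{eq:main} is \eqref{eq:general} with $F(x)=\lambda x^3+(m^2-1)x$, $\beta=1/2$ and initial remainder $v_0^\eps=\phi_0-X_\eps(0)$. Condition \eqref{eq:range} holds with $\beta'=\alpha$ in place of $\beta$. By Lemma~\ref{lem:moll} and \eqref{eq:Xnorm}, the field $X$ is continuous in $\CC^{-\alpha}(\CA)$, and
\[
\|K^\eps-K^0\|_{\beta'}+\sup_t\|X_\eps(t)-X(t)\|_{-\alpha}\lesssim\eps^{\alpha-1/2}.
\]
Let $v$ be the solution with $v_0=\phi_0-X(0)\in\CC^{-\alpha}(\CA_0)$, and put $\phi=X+v$. The convergence and the local Lipschitz continuity on $[0,T]$, for $T<T_*$, follow from \eqref{eq:stability}. For self-adjoint data, Theorem~\ref{thm:general}(ii) gives the remaining claims.
\end{proof}

\begin{remark}
On the torus, the convergence in Theorem~\ref{thm:main} holds, without the rate, for mollifiers with arbitrary compact support. Indeed, the automorphism of $\CA$ that shifts the noise into the past by a suitable time $O(\eps^2)$ turns such a mollifier into one supported in $t\ge0$. It maps $\CA_0$ into itself and tends to the identity pointwise in norm, so \eqref{eq:stability} applies.
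\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Solutions in the First Chaos}

Let $\chi=\jk^{1+\beta-d/2}$ and $F(x)=\lambda x^{2l+1}$, and regularise by the cut-off $\jk\le1/\eps$. Then $C_\eps$ is the total mass of
\[
\pi_\eps(dk)=\tfrac12\jk^{2\beta-d}1_{\jk\le1/\eps}\,dk .
\]
Let $\Pi$ be the Fourier projection onto $\jk\le R_0$, where $0\le R_0\le1/\eps$, and take
\[
v_0=u_0\xi(f)-\Pi X(0).
\]
Here $f\in\mfH_{\rm in}$ is a unit vector, which is not needed if $u_0=0$.

For a continuous real function $\sigma(t)$, let $\phi$ solve the linear equation with mass $1+\lambda\sigma(t)^l$, the regularised noise, and initial value $X_\eps(0)+v_0$. Then $\phi(t,x)$ is the image under $\xi$ of a real vector. It is therefore odd, and its square is its variance. Computing this variance mode by mode gives
\[
\phi(t,x)^2=u(t)^2+\int(1-y_k(t))\,\pi_\eps(dk),
\]
where $u(t)$ is the coefficient of $\xi(f)$, $u(0)=u_0$, $y_k(0)=1_{\jk\le R_0}$, and
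\begin{equation}\label{eq:ode}
\dot u=-(1+\lambda\sigma^l)u,\qquad\dot y_k=-2\jk^2y_k+2\lambda\sigma^l(1-y_k).
\end{equation}
By \eqref{eq:oddwick}, $\phi$ is the solution of \eqref{eq:general} provided that
\begin{equation}\label{eq:sigma}
\sigma=u^2-\int y_k\,\pi_\eps(dk).
\end{equation}
Equations \eqref{eq:ode} and \eqref{eq:sigma} form an ordinary differential equation in $\R\times L^\infty(\pi_\eps)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $l=1$ and $R_0=0$. Put $E(t)=\exp(2\lambda\int_0^t\sigma)$ and $h=\sigma E$. From \eqref{eq:ode},
\[
u^2E=u_0^2e^{-2t},\qquad\partial_t(Ey_k)=-2\jk^2Ey_k+2\lambda h .
\]
Thus \eqref{eq:sigma} becomes the linear Volterra equation
\[
h(t)=u_0^2e^{-2t}-2\lambda\int_0^tG_\eps(t-r)h(r)\,dr,\qquad G_\eps(t)=\int e^{-2t\jk^2}\pi_\eps(dk).
\]
Its unique continuous solution on $[0,\infty)$ has Laplace transform
\[
\frac{u_0^2}{(z+2)(1+2\lambda\widetilde G_\eps(z))},\qquad\widetilde G_\eps(z)=\int\frac{\pi_\eps(dk)}{z+2\jk^2}.
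\]
For $\operatorname{Re}z\ge0$, the real part of $\widetilde G_\eps(z)$ is nonnegative. It tends to infinity as $\eps\to0$, because $\int\jk^{2\beta-d-2}dk=\infty$ for $\beta\ge1$. By the Paley--Wiener theorem and dominated convergence, $h\to0$ in $L^2(0,\infty)$.

Hence $E=1+2\lambda\int_0^\cdot h$ tends to $1$ locally uniformly. In particular $\sigma=h/E$ is finite, and the solution exists, on any given bounded interval once $\eps$ is small. Finally,
$\|v_\eps(t)\|_\infty\ge|u(t)|=|u_0|e^{-t}E(t)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Now $l=(p-1)/2$ is even, and we take $u_0=0$. Since $\sigma^l\ge0$, equation \eqref{eq:ode} keeps every $y_k$ in $[0,1]$, so its solution is global.

There is $c>0$ with $\pi_\eps\{\jk\le R\}\ge2cR^{2\beta}$ for $2\le R\le1/\eps$. Under either hypothesis we can choose $R_0\ge2$ such that
\[
\lambda c^lR^{\beta(p-1)}\ge8R^2\qquad\text{for all }R\ge R_0 .
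\]
Say that property $(\mathrm P_R)$ holds at a given time if $y_k\ge1/2$ for all $\jk\le R\wedge\eps^{-1}$. For $R_0\le R\le1/\eps$, this property implies $\lambda\sigma^l\ge8R^2$, by \eqref{eq:sigma}. On the other hand, as long as $\lambda\sigma^l\ge6R^2$,
\[
y_k\le\tfrac12\ \text{ and }\ \jk\le2R\quad\Longrightarrow\quad\dot y_k\ge-4R^2+6R^2=2R^2 .
\]
By the continuity of $\sigma$, once $(\mathrm P_R)$ holds it holds at all later times, and $(\mathrm P_{2R})$ holds after a further time $1/(4R^2)$.

Initially $(\mathrm P_{R_0})$ holds. Summing the geometric series, at time $t_0=R_0^{-2}$ we have $y_k\ge1/2$ for all $\jk\le1/\eps$. Thus $\phi_\eps(t_0,x)^2\le C_\eps/2$, and
\[
\|v_\eps(t_0)\|_\infty\ge(1-2^{-1/2})\sqrt{C_\eps}\longrightarrow\infty .
\]
The datum $v_0=-\Pi X(0)$ is odd, self-adjoint and independent of $\eps$. By Lemma~\ref{lem:moll}, the sharp cut-offs form an approximation in the sense of Section~\ref{sec:local}. Hence $T_*\le t_0$.
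\end{proof}

\subsection{Anticipating Initial Data}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
The set $\{K^\eps_z:z\in[0,T]\times\T^d\}$ is compact in $\mfH$. It therefore lies as close as we wish to the span of a finite orthonormal family $f_1,\dots,f_{4l}$. The element $U=\xi(f_1)\cdots\xi(f_{4l})$ is an even self-adjoint unitary that anticommutes with each $\xi(f_i)$. We can thus arrange that
\[
\|X_\eps(z)UX_\eps(z)+C_\eps U\|\le1\qquad\text{for }z\in[0,T]\times\T^d .
\]
Start from $v_0=U$ and suppose that $\|v_\eps\|_\infty\le B$ on $[0,T]$. The real function $u(t)=\int\omega(Uv_\eps(t,x))\,dx$ has $u(0)=1$. Since $U$ is even, $\omega(U\Theta v)=\omega(Uv)$. By \eqref{eq:cube} and cyclicity of the trace,
\[
\dot u\ge(2\lambda C_\eps-1)u-\lambda\bigl(B+3\sqrt{C_\eps}B^2+B^3\bigr).
\]
As $C_\eps\to\infty$, for small $\eps$ the right side is at least $\lambda C_\eps u$ whenever $u\ge1$. Then $B\ge u(T)\ge e^{\lambda C_\eps T}$, which is false for small $\eps$.
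\end{proof}

For odd data, the term $XvX-C\Theta v$ has the opposite sign and is dissipative. The final estimate uses this. It also allows an arbitrary projection of the noise, as in the finite-dimensional representations that define the extended algebra of \cite{CHP23,CHP25}.

\begin{proposition}\label{prop:energy}
Let $\Lambda=\T^d$, $\beta<1$ and $\lambda>0$. Let $Q$ be any orthogonal projection on $\mfH$, and put $\tilde X(z)=\xi(QK^\eps_z)$. For every odd self-adjoint $v_0\in\CC(\CA)$, the equation
\[
(\partial_t-\Delta+1)v=-\lambda H_3(\tilde X+v;\tilde X^2),\qquad v(0)=v_0,
\]
has a global solution, and $\int\omega(v(t,x)^2)\,dx\le C(1+t^{-1})$ uniformly in $\eps$, $Q$ and $v_0$.
\end{proposition}

\begin{proof}
For fixed $\eps$, the terms of \eqref{eq:cube} other than $v^3$ are $O(\|v\|_\infty+\|v\|_\infty^2)$. The proof of Lemma~\ref{lem:max} therefore gives global existence. The solution is odd and self-adjoint by uniqueness, and smooth for $t>0$.

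Let $\|\cdot\|_{L^r}$ be the noncommutative $L^r$-norms for the trace $\int\omega(\cdot)\,dx$. For odd $v$,
\[
\omega\bigl(v(\tilde Xv\tilde X-\tilde X^2\Theta v)\bigr)=\tfrac12\,\omega\bigl((\tilde Xv+v\tilde X)^2\bigr)\ge0 .
\]
Testing the equation against $v$ thus gives
\[
\tfrac12\partial_t\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2+\lambda\|v\|_{L^4}^4\le3\lambda\Bigl|\int\omega(\tilde Xv^3)\,dx\Bigr| .
\]
The decomposition in Lemma~\ref{lem:noise}(a) holds for $\tilde X$ with the same bounds, since $Q$ is a contraction of $\mfH$. After an integration by parts, H\"older's inequality bounds the right side by
\[
C\ell^{-\beta}\|v\|_{L^4}^3+C\ell^{1-\beta}\|\nabla v\|_{L^2}\|v\|_{L^4}^2 .
\]
Fix $\ell$ small and apply Young's inequality. Since $\|v\|_{L^2}\le\|v\|_{L^4}$, we get $\partial_t\|v\|_{L^2}^2+\lambda\|v\|_{L^2}^4\le C$, which implies the claim.
\end{proof}

\end{document}
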